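\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage[utf8]{inputenc}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\from}{\colon}
\newcommand{\mean}[1]{\left\langle #1\right\rangle}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Td}{Td}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{K\"ahler manifolds homeomorphic to flat bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

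\begin{document}
\begin{abstract}
Let $B$ be a torus, a closed hyperbolic surface or a compact quotient of an
irreducible bounded symmetric domain, and let $Z$ be a closed manifold without
odd rational cohomology. We show that every compact K\"ahler manifold with nef
canonical bundle that is homeomorphic to $B\times Z$ is finitely covered by a
holomorphic product. If $B$ is a torus or a surface, then every K\"ahler metric
of constant scalar curvature on a manifold homeomorphic to $B\times Z$ is
locally a Riemannian product.
\end{abstract}
\maketitle

\section{Introduction}

In the presence of a K\"ahler or Sasakian structure, topological information
can determine a manifold completely. A compact K\"ahler manifold homotopy
equivalent to a torus is a complex torus (see~\cite{BC}). Siu~\cite{Siu1,Siu2}
proved the analogous statement for compact quotients of irreducible bounded
symmetric domains of dimension at least two. In odd dimensions, De Nicola and
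Yudin~\cite{DY} showed that a compact aspherical Sasakian manifold with
nilpotent fundamental group is diffeomorphic to a Heisenberg nilmanifold. Each
time there is a natural map to a model space, and the topological hypothesis
forces this map to be an isomorphism. In particular, exotic smoothings of the
model do not carry the structure in question.

All these results concern aspherical manifolds. The next case is a manifold
that is topologically a product $B\times Z$, where $B$ is an aspherical model
and $Z$ need not be aspherical. The natural map to $B$ now has fibres of
positive dimension. One has to decide whether some of them are singular, and
whether the smooth ones vary in moduli.

Fern\'andez de Bobadilla and Koll\'ar~\cite{FK} conjectured that the singular
fibres of a projective map with smooth total space are always visible in
homology. Corr\^ea and Koll\'ar~\cite{CK} recently disproved this. Schreieder
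and Wang~\cite{SW} then found a projective manifold whose Albanese map is a
homotopy fibre bundle but not a submersion. Hence the homotopy type does not
control the map to the model.

We show that, for fibres without odd cohomology, the \emph{homeomorphism} type
does control it, in every dimension. This holds for two standard classes of
K\"ahler manifolds: those with nef canonical bundle, and those with a K\"ahler
metric of constant scalar curvature (a \emph{cscK} metric).

A \emph{model base} will be one of the following manifolds $B$, of real
dimension $2d>0$:
\begin{enumerate}[(a)]
\item a torus;
\item a closed orientable surface of genus at least two;
\item a compact quotient of an irreducible bounded symmetric domain of
dimension $d\ge 2$ by a torsion-free discrete group of holomorphic
automorphisms.
\end{enumerate}
By a \emph{standard} complex structure on $B$ we mean a translation invariant
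one in case~(a), an arbitrary one in case~(b), and the given one or its
conjugate in case~(c).

A \emph{flat bundle with compact structure group} is a quotient
$(\widetilde B\times Z)/\pi_1(B)$, where $\pi_1(B)$ acts on $Z$ through a
compact Lie group of diffeomorphisms. Suppose that $B$ and $Z$ are K\"ahler and
that the action is by holomorphic isometries. Then the product structure
descends to the quotient, which we call a \emph{flat K\"ahler bundle}.

\begin{theorem}\label{main}
Let $B$ be a model base and let $Z$ be a closed connected smooth manifold of
dimension $2k$ whose odd Betti numbers vanish. Let $E$ be the product
$B\times Z$ or, more generally, a flat $Z$-bundle over $B$ with compact
structure group.

Let $X$ be a compact K\"ahler manifold homeomorphic to $E$. Then there are a
standard complex structure on $B$ and a holomorphic map $f\from X\to B$,
homotopic to the projection, with the following properties.
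\begin{enumerate}[(i)]
\item If $K_X$ is nef, then $f$ is a holomorphic fibre bundle with finite
structure group. In particular, $X$ has a finite \'etale cover $B'\times F$,
where $B'$ covers $B$ and $F$ is homotopy equivalent to $Z$.
\item Let $\omega$ be a cscK metric on $X$. In case~{\rm(c)} assume that
$f_*[\omega]^{k+1}$ is a multiple of $c_1(B)$, which is automatic if
$b_2(B)=1$. Then $f\from (X,\omega)\to B$ is a flat K\"ahler bundle with locally
symmetric base and cscK fibre.
\end{enumerate}
\end{theorem}

The absence of singular fibres is part of the conclusion. The theorem applies,
for instance, when $Z$ is any simply connected four-manifold, an
even-dimensional complete intersection, a Hilbert scheme of points on a K3
surface, a flag manifold or a toric manifold. If $B$ is a torus, then under
either hypothesis the Albanese map of $X$ is a submersion. So no nonzero
holomorphic one-form on $X$ has a zero.

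Some hypothesis beyond the K\"ahler one is necessary. If $L$ is a line bundle of
degree two on an elliptic curve, then $\PP(\cO\oplus L)$ is diffeomorphic to
$T^2\times S^2$ but is not a flat K\"ahler bundle.

For $Z=\C\PP^k$ the conclusion can be made explicit.

\begin{corollary}\label{projective}
Let $X$ be a compact complex manifold with a cscK metric. Suppose that $X$ is
homeomorphic to $T^{2d}\times\C\PP^k$, or to a $\C\PP^k$-bundle with structure
group $PU(k+1)$ over a closed orientable surface of positive genus. Then the
metric is locally symmetric, and $X$ is the projective bundle associated with a
representation of the fundamental group of the base in $PU(k+1)$.

If $X$ is homeomorphic to the product of the base with $\C\PP^k$, then it is
diffeomorphic to this product.
\end{corollary}

Thus no exotic smoothing of these products carries a cscK metric. There is also
a Sasakian consequence. We refer to~\cite[Ch.~7]{BG} for joins and for
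deformations of the second type.

\begin{corollary}\label{sasakian}
Let $M$ be a compact regular Sasakian manifold whose K\"ahler quotient $X$ is
homeomorphic to $T^{2d}\times Z$, with $Z$ as in Theorem~\ref{main}.

If $M$ has constant scalar curvature, then its transverse metric is locally the
product of $\C^d$ with a cscK metric. If $K_X$ is nef, then after a deformation
of the second type a finite cover of $M$ is the join of a Heisenberg nilmanifold
of dimension $2d+1$ with a regular Sasakian manifold.
\end{corollary}

\begin{proof}
The scalar curvatures of $M$ and $X$ differ by a constant, so the first
assertion is Theorem~\ref{main}(ii).

For the second, Theorem~\ref{main}(i) allows us to pass to a finite cover and
assume that $X=B'\times F$, where $B'$ is a complex torus and $b_1(F)=0$. The
manifold $M$ is the unit circle bundle of a negative Hermitian line bundle $L$.
Since $\Pic^0(F)=0$, we have $L=L_1\boxtimes L_2$ with both factors negative.

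Give $L_1$ a metric with translation invariant curvature and $L_2$ a metric with
negative curvature. Replacing the metric of $L$ by the product metric is a
deformation of the second type. Afterwards $M=(M_1\times M_2)/S^1$, where $M_i$
is the unit circle bundle of $L_i$, and $M_1$ is a Heisenberg nilmanifold.
\end{proof}

The closest earlier result on cscK metrics is due to Apostolov, Calderbank,
Gauduchon and T{\o}nnesen-Friedman~\cite[Thm.~1]{ACGT}. Building on work of
Burns and de Bartolomeis~\cite{BdB}, Fujiki~\cite{Fuj2} and LeBrun~\cite{LeB},
they proved that every cscK metric on a holomorphic projective bundle over a
curve of genus at least two is locally symmetric. They deform the underlying
vector bundle to polystable ones and use the uniqueness of extremal metrics.
That argument needs the bundle structure from the outset, whereas
Theorem~\ref{main} assumes only a homeomorphism and allows general fibres.

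For~(i), the closest result is the classification by Hao and
Schreieder~\cite{HS} of the projective threefolds that fibre smoothly over a
circle. When $Z$ is a point, Theorem~\ref{main} is covered by the classical
results recalled above, and Corollary~\ref{sasakian} by~\cite{BK,DY}. Unlike the
theorem of~\cite{DY}, our Sasakian statement is restricted to the regular case.

The proof has an analytic part and a topological part.

The analytic part is a sharp inequality for a holomorphic map from a cscK
manifold onto a K\"ahler--Einstein manifold with non-positive Einstein constant
(Theorem~\ref{inequality}). It involves only intersection numbers, and equality
forces the map to be a flat K\"ahler bundle. Over a curve it says that the CM
degree is non-negative whenever the \emph{total space} is cscK. It is obtained
from the Bochner formula for the Jacobian that underlies the Schwarz lemmas of
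Chern and Lu~\cite{Chern,Lu}. The key observation is that, when the scalar
curvature is constant, the integral of the Ricci term in this formula is
cohomological.

The topological part shows that equality holds for $X$ as in
Theorem~\ref{main}. First, the homotopy type of $X$ makes the complex
$Rf_*\cO_X$ trivial (Proposition~\ref{directimage}). Next we compare the
Riemann--Roch formula for $f$ with Novikov's theorem~\cite{Nov} on the
topological invariance of rational Pontryagin classes. This determines the
component of $c_1(X)$ along the base (Proposition~\ref{chern}). The comparison
goes through the identity $\Td=e^{c_1/2}\hat A$, which Hirzebruch and
Kodaira~\cite{HK} used in the same way for projective spaces. Finally, part~(i)
is reduced to part~(ii) by the existence of cscK metrics on minimal
models~\cite{SD,Song}. The abundance conjecture is not used.

Section~\ref{prelim} collects the background. The inequality is proved in
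Section~\ref{analytic} and the cohomological statements in
Section~\ref{cohomology}. Section~\ref{PROOF} contains the proofs of
Theorem~\ref{main} and Corollary~\ref{projective}.

\section{Preliminaries}\label{prelim}

All manifolds are connected. Pontryagin classes are taken with rational
coefficients.

\subsection{\it Metrics of constant scalar curvature}

Let $(X,\omega)$ be a compact K\"ahler manifold of complex dimension $n$. We
write $\Lambda$ for the trace of a $(1,1)$-form, normalized by
$\Lambda\omega=n$, and $\mean{u}$ for the mean value of a function $u$. The
Ricci form is $\rho\in 2\pi c_1(X)$, and we call $s=\Lambda\rho$ the scalar
curvature. If $s$ is constant, then
\begin{equation}\label{scalar}
s=n\,\frac{\int_X\rho\wedge\omega^{n-1}}{\int_X\omega^n}.
\end{equation}

The following existence theorem rests on the work of Chen and Cheng~\cite{CC}.

\begin{theorem}[{\cite{SD}, \cite[Cor.~1.3]{Song}}]\label{existence}
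Let $X$ be a compact K\"ahler manifold with $K_X$ nef, and let $\kappa$ be a
K\"ahler class. For every sufficiently small $\varepsilon>0$, the class
$c_1(K_X)+\varepsilon\kappa$ contains a cscK metric.
\end{theorem}

\begin{lemma}\label{finite}
Let $F$ be a compact K\"ahler manifold with $K_F$ nef and $b_1(F)=0$. Then the
group of holomorphic isometries of $F$ is finite.
\end{lemma}

\begin{proof}
The group is a compact Lie group. As $b_1(F)=0$, every vector field in its Lie
algebra is Hamiltonian, and so has a zero. A compact K\"ahler manifold with a
nonzero holomorphic vector field that has a zero is uniruled~\cite{Fuj1}. This
is impossible when $K_F$ is nef.
\end{proof}

\subsection{\it Rationally trivial bundles}

Let $\pi\from E\to B$ be a smooth bundle of closed manifolds with fibre $Z$. We
say that $\pi$ is \emph{rationally trivial} if there is a graded subalgebra
$A\subset H^*(E;\Q)$ such that
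\begin{enumerate}[(1)]
\item the restriction map $A\to H^*(Z;\Q)$ is an isomorphism;
\item the total Pontryagin class is $p(E)=\pi^*p(B)\cdot p_A$ with $p_A\in A$.
\end{enumerate}
Every product is rationally trivial.

We will use the Leray--Hirsch theorem with local coefficients. Suppose that
homogeneous classes $e_j\in H^*(E;\C)$ restrict to a basis of $H^*(Z;\C)$. Then,
for every complex local system $W$ of finite rank on $B$, the map
\begin{equation}\label{LH}
\bigoplus_j H^*(B;W)\longrightarrow H^*(E;\pi^*W),\qquad
(y_j)\longmapsto\sum_j\pi^*y_j\cup e_j,
\end{equation}
is an isomorphism.

\begin{lemma}\label{flat}
Suppose that the odd Betti numbers of $Z$ vanish. Then a flat $Z$-bundle with
compact structure group becomes rationally trivial over a finite cover of the
base.
\end{lemma}

\begin{proof}
After passing to a finite cover, we can assume that the structure group $K$ is
connected. Let $Z_K\to BK$ be the universal bundle with fibre $Z$. Its base and
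fibre have no odd rational cohomology, so its spectral sequence degenerates.
Hence $H^*(Z;\Q)$ is the quotient of $H^*(Z_K;\Q)$ by the ideal generated by
$H^{>0}(BK;\Q)$.

Let $A$ be the image of $H^*(Z_K;\Q)\to H^*(E;\Q)$. The bundle is flat and $K$
is compact, so by Chern--Weil theory this map kills the above ideal. This
gives~(1). The vertical tangent bundle of $E$ is pulled back from $Z_K$, which
gives~(2).
\end{proof}

\subsection{\it Hodge theory with coefficients}\label{hodge}

Let $Y$ be a compact K\"ahler manifold. Let $W$ be a unitary local system on
$Y$, or the complexification of a polarizable real variation of Hodge structure.
In the first case we give $W$ the trivial Hodge filtration. Let $p_0$ be the
smallest index for which the graded piece $F^{p_0}/F^{p_0+1}$ is nonzero, and
denote this holomorphic vector bundle by $L(W)$.

By a theorem of Deligne (see~\cite[\S2]{Zucker}), the cohomology $H^*(Y;W)$ has
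a Hodge decomposition into summands $H^{P,Q}$ with $P\ge p_0$. It has the
following properties.
\begin{itemize}
\item Pull-back by a holomorphic map preserves the decomposition.
\item The cup product with a class in $H^{p,q}(Y)$ maps $H^{P,Q}$ to
$H^{P+p,Q+q}$.
\item The summand of $H^m(Y;W)$ with $P=p_0$ is canonically $H^m(Y,L(W))$. This
identification respects pull-backs and products with $H^{0,q}(Y)=H^q(Y,\cO_Y)$.
\end{itemize}

On a model base there are enough such local systems to detect coherent sheaves.

\begin{lemma}\label{detect}
Let $B$ be a model base with a standard complex structure, and let $C$ be a
bounded complex of $\cO_B$-modules with coherent cohomology. Suppose that
$H^*(B,C\otimes L(W))=0$ for every $W$ as above. Then $C$ is acyclic.
\end{lemma}

\begin{proof}
In case~(a), every $P\in\Pic^0(B)$ equals $L(W)$ for a unitary character $W$.
The groups $H^*(B,C\otimes P)$ are the cohomology groups of the derived fibres
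of the Fourier--Mukai transform of $C$. Hence this transform vanishes, by
Nakayama's lemma. The Fourier--Mukai functor is an equivalence of bounded
coherent derived categories (\cite{Mukai}; see~\cite[Thm.~2.1]{BBP} for
non-algebraic tori). So $C$ is acyclic.

In cases~(b) and~(c), $B$ is a quotient of a bounded symmetric domain. Let
$\mathfrak g$ be the local system on $B$ given by the adjoint representation of
the automorphism group of the domain. The decomposition
$\mathfrak g_\C=\mathfrak p^+\oplus\mathfrak k_\C\oplus\mathfrak p^-$ makes it a
polarized variation of Hodge structure with $L(\mathfrak g_\C)=T_B$. Therefore
\[
L\Bigl(\bigl(\textstyle\bigwedge^d\mathfrak g_\C\bigr)^{\otimes m}\Bigr)
=K_B^{-m}\qquad (m\ge0).
\]
By Serre duality, the derived dual $C^\vee$ satisfies
$H^*(B,C^\vee\otimes K_B^{m+1})=0$ for all $m\geq 0$.

The line bundle $K_B$ is ample. So for large $m$, Serre's vanishing theorem
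identifies the $j$th of these groups with
$H^0(B,\mathcal H^j(C^\vee)\otimes K_B^{m+1})$. For large $m$ this space
vanishes only if $\mathcal H^j(C^\vee)=0$. Thus $C^\vee$, and hence $C$, is
acyclic.
\end{proof}

\section{Maps from manifolds of constant scalar curvature}\label{analytic}

In this section the base may be any compact K\"ahler--Einstein manifold with
non-positive Einstein constant. It need not be aspherical or locally symmetric.

Let $(B,\omega_B)$ be such a manifold, of complex dimension $d\ge1$. Its Ricci
form is $-\lambda\omega_B$ with $\lambda\ge0$. Let $(X,\omega)$ be a compact
K\"ahler manifold of dimension $n=d+k$, and let $f\from X\to B$ be a surjective
holomorphic map. Put $b=f^*\omega_B$ and
\begin{equation}\label{numbers}
v=\binom nd\frac{\int_Xb^d\wedge\omega^k}{\int_X\omega^n},\qquad
s_F=k\,\frac{\int_X\rho\wedge b^d\wedge\omega^{k-1}}{\int_Xb^d\wedge\omega^k},
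\end{equation}
with $s_F=0$ if $k=0$. Then $v>0$, and $s_F$ is the mean scalar curvature of a
smooth fibre. Both numbers depend only on cohomology classes.

\begin{theorem}\label{inequality}
Suppose that $\omega$ has constant scalar curvature $s$. Then
\begin{equation}\label{ineq}
s_F-s\ \ge\ \lambda\, d\, v^{1/d}.
\end{equation}
Suppose moreover that equality holds and that $f$ is surjective on fundamental
groups. Then $f$ is a flat K\"ahler bundle with cscK fibre over $(B,\omega_B')$,
where $\omega_B'$ is a constant multiple of $\omega_B$ if $\lambda>0$, and is
Ricci-flat if $\lambda=0$.
\end{theorem}

\begin{proof}
The pull-back of $d$-forms defines a holomorphic section $\sigma$ of the
Hermitian bundle
\[
\mathcal E=\Hom(f^*K_B,\Omega_X^d)=\Omega^d_X\otimes f^*K_B^{-1}.
\]
Put $u=|\sigma|^2$ and $dV=\omega^n/n!$. At a given point choose a unitary
coframe $\theta_1,\dots,\theta_n$ such that
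\[
\omega=i\sum_{j=1}^n\theta_j\wedge\bar\theta_j,\qquad
b=i\sum_{j=1}^d\mu_j\,\theta_j\wedge\bar\theta_j,\qquad \mu_j\ge0.
\]
Write $\rho=i\sum\rho_{j\bar l}\,\theta_j\wedge\bar\theta_l$. Then
$u=\mu_1\cdots\mu_d$, and $\sigma$ is a multiple of
$\theta_1\wedge\dots\wedge\theta_d$. Moreover,
\begin{equation}\label{pointwise}
\frac{b^d\wedge\omega^k}{d!\,k!}=u\,dV,\qquad
\frac{\rho\wedge b^d\wedge\omega^{k-1}}{d!\,(k-1)!}
=u\sum_{j>d}\rho_{j\bar j}\,dV,
\end{equation}
where the second formula is omitted if $k=0$. These formulas also hold at the
critical points of $f$, where both sides vanish. Integrating them gives
\begin{equation}\label{means}
\mean{u}=v,\qquad \mean{u\sum_{j>d}\rho_{j\bar j}}=s_F\,v .
\end{equation}

Let $\nabla$ be the Chern connection of $\mathcal E$ and $\Theta$ its curvature.
Since $\sigma$ is holomorphic, the Bochner formula gives
\[
\Lambda\, i\partial\bar\partial u
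=|\nabla\sigma|^2-(\Lambda i\Theta\,\sigma,\sigma).
\]
The metric $\omega$ is K\"ahler, so $\Lambda i\Theta=-\Ric-\lambda\,\Lambda b$.
Here $\Ric$ is the Ricci endomorphism, extended to $d$-forms as a derivation.
Since $\sigma$ is a multiple of $\theta_1\wedge\dots\wedge\theta_d$, we have
\[
(\Ric\sigma,\sigma)=u\sum_{j\le d}\rho_{j\bar j}
=s\,u-u\sum_{j>d}\rho_{j\bar j}.
\]
Now we use that $s$ is constant. By~\eqref{means}, the mean value of
$(\Ric\sigma,\sigma)$ is $(s-s_F)v$. Integrating the Bochner formula, we obtain
\begin{equation}\label{identity}
\mean{|\nabla\sigma|^2}+\lambda\mean{u\,\Lambda b}=(s_F-s)\,v.
\end{equation}

By the inequality of arithmetic and geometric means,
$\Lambda b=\sum\mu_j\ge d\,u^{1/d}$. By Jensen's inequality,
$\mean{u^{1+1/d}}\ge v^{1+1/d}$. Hence~\eqref{identity} implies~\eqref{ineq}.

Suppose that equality holds. Then $\nabla\sigma=0$, so $u=v$ is a positive
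constant and $f$ is a submersion. Its fibres are connected, because $f$ is
surjective on fundamental groups.

The vertical bundle $\mathcal V=\ker df$ consists of the vectors $\xi$ with
$\iota_\xi\sigma=0$. Differentiating this relation shows that $\mathcal V$ is
parallel for the Levi-Civita connection. So is $\mathcal H=\mathcal V^\perp$. By
the local de Rham theorem, $X$ is locally a K\"ahler product with factors
tangent to $\mathcal H$ and $\mathcal V$.

It follows that $\mathcal H$ is a flat Ehresmann connection, which is complete
since $f$ is proper. Its parallel transport is by holomorphic isometries between
fibres. Moreover, since the fibres are connected, the restriction of $\omega$ to
$\mathcal H$ is the pull-back of a K\"ahler metric $\omega_B'$ on $B$. Thus $f$
is a flat K\"ahler bundle over $(B,\omega_B')$. The scalar curvatures of the
base and of the fibre add up to the constant $s$, so each of them is constant.

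If $\lambda>0$, equality also forces $\mu_1=\dots=\mu_d=v^{1/d}$. Hence
$\omega_B'=v^{-1/d}\omega_B$. If $\lambda=0$, the equation $u=v$ says that
$\omega_B'$ and $\omega_B$ have proportional volume forms. Hence $\omega_B'$ is
Ricci-flat.
\end{proof}

\begin{remark}
If $B$ is a curve of positive genus, then~\eqref{ineq} can be written as
\[
s_F\int_X\omega^{k+1}+2\pi(k+1)\int_Xc_1(K_{X/B})\cup[\omega]^k\ \ge\ 0 .
\]
For an integral class $[\omega]$, the left side is a positive multiple of the
degree of the CM line bundle. For an arbitrary fibration this degree can be
negative~\cite{FR}. Fine~\cite{Fine} used the CM line bundle in the opposite
direction, to construct cscK metrics on total spaces from cscK metrics on the
fibres.
\end{remark}

\section{On the cohomology of the projection}\label{cohomology}

We begin by making the projection holomorphic. This step only collects known
results.

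\begin{proposition}\label{holomorphic}
Let $B$ be a model base, and let $\pi\from E\to B$ be a smooth bundle with
closed connected fibre $Z$. Assume that $b_1(Z)=0$ and that $\pi^*$ is nonzero
on $H^{2d}(B;\Q)$. Let $h\from X\to E$ be a homotopy equivalence, where $X$ is a
compact K\"ahler manifold.

Then $\pi\circ h$ is homotopic to a map $f$ that is holomorphic for some
standard complex structure on $B$. The map $f$ is surjective, and it is
surjective on fundamental groups.
\end{proposition}

\begin{proof}
The homomorphism $\pi_1(X)\to\pi_1(B)$ is surjective, and its kernel is a
quotient of $\pi_1(Z)$. Since $B$ is aspherical, this homomorphism determines
the homotopy class of $\pi\circ h$. Every smooth map in this class is nonzero on
$H^{2d}(B;\Q)$. So it is surjective, and by Sard's theorem it is a submersion at
some point.

In case~(a), the condition $b_1(Z)=0$ shows that $H_1(X;\Z)$ modulo torsion is
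identified with $H_1(B;\Z)$. This identifies the Albanese torus of $X$ with $B$,
and we take for $f$ the Albanese map.

In case~(b) we use the Siu--Beauville theorem in the following form
(see~\cite[Thm.~27]{DP}). A surjection from $\pi_1(X)$ onto the fundamental
group of a closed surface of genus at least two, with finitely generated kernel,
is induced by a holomorphic map for some complex structure on the surface.

In case~(c), the theorem of Eells and Sampson~\cite{ES} provides a harmonic map
$f$ in the homotopy class. By Siu's theorem~\cite{Siu1,Siu2}, a harmonic map
from a compact K\"ahler manifold to $B$ that is a submersion at some point is
holomorphic or antiholomorphic.
\end{proof}

For the rest of the section we keep this notation, and we assume in addition
that $\pi$ is rationally trivial. We identify the cohomology of $E$ with that of
$X$ by means of $h$. Thus $A$ is a subalgebra of $H^*(X;\Q)$, and~\eqref{LH}
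holds for $f$. Put $k=\dim_\C X-d$, so that $\dim Z=2k$.

Let $I\subset H^*(X;\C)$ be the ideal generated by $f^*H^{>0}(B;\C)$.
By~\eqref{LH}, it is the kernel of the restriction map to $H^*(Z;\C)$. Since $f$
is holomorphic, $I$ is compatible with the Hodge decomposition. Hence we can
choose classes $e_j\in H^{p_j,q_j}(X)$ that restrict to a basis of $H^*(Z;\C)$,
and we can take one of them to be $1$. Put
\[
\chi=\sum_{j\,:\,p_j=0}(-1)^{q_j}.
\]
If the odd Betti numbers of $Z$ vanish, then every $p_j+q_j$ is even. Therefore
\begin{equation}\label{positive}
\chi\ge1\quad\text{if the odd Betti numbers of $Z$ vanish.}
\end{equation}

The next statement holds even if $f$ has singular fibres.

\begin{proposition}\label{directimage}
In the derived category of $B$ there is an isomorphism
\[
Rf_*\cO_X\ \cong\ \bigoplus_{j\,:\,p_j=0}\cO_B[-q_j].
\]
\end{proposition}

\begin{proof}
If $p_j=0$, then $e_j$ lies in
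$H^{q_j}(X,\cO_X)=\Hom(\cO_B[-q_j],Rf_*\cO_X)$. Together these classes define a
morphism
\[
\varphi\from\bigoplus_{j\,:\,p_j=0}\cO_B[-q_j]\longrightarrow Rf_*\cO_X.
\]
By Grauert's theorem, the cone $C$ of $\varphi$ is bounded and has coherent
cohomology.

Let $W$ be a local system on $B$ as in Section~\ref{hodge}. The
isomorphism~\eqref{LH} maps the summand $H^{P,Q}(B;W)$ of the $j$th copy to
$H^{P+p_j,Q+q_j}(X;f^*W)$. Restrict it to the part whose first Hodge index has
the smallest possible value $p_0$. Only the terms with $P=p_0$ and $p_j=0$
contribute. So we get an isomorphism
\[
\bigoplus_{j\,:\,p_j=0}H^{*-q_j}(B,L(W))\longrightarrow H^*(X,f^*L(W)),
\qquad (y_j)\longmapsto\sum_j f^*y_j\cup e_j .
\]
By the projection formula, this is, up to signs, the map induced by
$\varphi\otimes L(W)$ in hypercohomology. Hence $H^*(B,C\otimes L(W))=0$ for
every $W$, and Lemma~\ref{detect} shows that $C$ is acyclic.
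\end{proof}

Since $b_1(Z)=0$, we have a decomposition
\begin{equation}\label{kunneth}
H^2(X;\R)=f^*H^2(B;\R)\oplus A^2_\R .
\end{equation}
We write a class $\Omega\in H^2(X;\R)$ as $f^*\Omega_B+\Omega_A$, and call
$\Omega_B$ its \emph{base component}.

The Gysin map $f_*$ lowers degrees by $2k$, and $A$ vanishes in degrees above
$2k$. Therefore
\begin{equation}\label{gysin}
f_*A\subset H^0(B;\Q)=\Q .
\end{equation}

The following proposition is the only place where Pontryagin classes are used.

\begin{proposition}\label{chern}
Assume that $h^*p(E)=p(X)$. Then $\chi=\chi(F,\cO_F)$ for a smooth fibre $F$ of
$f$. If $\chi\neq0$, then the base component of $c_1(X)$ is $c_1(B)$.
\end{proposition}

\begin{proof}
We compute $f_*\Td(X)$ in two ways. The Grothendieck--Riemann--Roch theorem
holds for holomorphic maps of compact complex manifolds~\cite{OTT}. Together
with Proposition~\ref{directimage}, it gives
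\begin{equation}\label{first}
f_*\Td(X)=\ch(Rf_*\cO_X)\Td(B)=\chi\,\hat A(B)\,e^{c_1(B)/2}.
\end{equation}

On the other hand, write $c_1(X)=f^*c+c_A$ according to~\eqref{kunneth}. We have
$p(X)=f^*p(B)\cdot p_A$, and the $\hat A$-class is multiplicative. Hence
\[
\Td(X)=\hat A(X)\,e^{c_1(X)/2}=f^*\bigl(\hat A(B)\,e^{c/2}\bigr)\cdot\tau,
\]
where $\tau=\hat A(p_A)\,e^{c_A/2}$ lies in the subalgebra $A$.
By~\eqref{gysin}, $f_*\tau$ is a number. Thus
\begin{equation}\label{second}
f_*\Td(X)=(f_*\tau)\,\hat A(B)\,e^{c/2}.
\end{equation}

In degree zero, \eqref{first} and~\eqref{second} give $f_*\tau=\chi$. This
number is the integral of $\Td(X)$ over a smooth fibre $F$. The normal bundle of
$F$ is trivial, so the integral equals $\chi(F,\cO_F)$. In degree two, the two
formulas give $\chi\,c=\chi\,c_1(B)$.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{PROOF}

Let $h\from X\to E$ be a homeomorphism. By Novikov's theorem~\cite{Nov}, we have
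$h^*p(E)=p(X)$.

Lemma~\ref{flat} gives a finite cover $B_1\to B$ over which $E$ is rationally
trivial. By~\eqref{LH}, the top cohomology of $B_1$ injects into the cohomology
of the total space. Hence the same is true for $B$, and
Proposition~\ref{holomorphic} applies. It provides a standard complex structure
on $B$ and a holomorphic map $f\from X\to B$.

Fix a locally symmetric K\"ahler metric $\omega_B$ on $B$. Its Ricci form is
$-\lambda\omega_B$, with $\lambda=0$ in case~(a) and $\lambda>0$ otherwise.

Let $f_1\from X_1\to B_1$ be the pull-back of $f$. All the results of
Section~\ref{cohomology} apply to $f_1$. We use the same letter for a class on
$X$ or $B$ and for its pull-back to $X_1$ or $B_1$. By~\eqref{positive} and
Proposition~\ref{chern},
\begin{equation}\label{ricci}
[\rho]=-\lambda f_1^*[\omega_B]+\gamma\quad\text{on }X_1,
\qquad\text{with }\gamma\in A^2_\R .
\end{equation}

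\begin{claim}\label{component}
Let $\Omega$ be a K\"ahler class on $X$. Its base component $\Omega_B$ is a
positive multiple of $f_*\Omega^{k+1}$. In particular, it comes from a real
$(1,1)$-class on $B$, and $\int\Omega_B\cup[\omega_B]^{d-1}>0$.
\end{claim}

\begin{proof}
By~\eqref{gysin}, and since $\Omega_A^{k+1}=0$, we have
\[
f_{1*}\Omega^k=f_{1*}\Omega_A^k,\qquad
f_{1*}\Omega^{k+1}=(k+1)\,(f_{1*}\Omega_A^k)\,\Omega_B .
\]
The number $f_{1*}\Omega^k$ is the integral of $\Omega^k$ over a smooth fibre,
so it is positive. The Gysin map commutes with passing to the cover, and it
sends classes of type $(k+1,k+1)$ to classes of type $(1,1)$. Finally,
$\int_X\Omega^{k+1}\cup f^*[\omega_B]^{d-1}>0$.
\end{proof}

\begin{claim}\label{equality}
Let $\omega$ be a cscK metric on $X$, and put $\Omega=[\omega]$. In case~{\rm(c)}
assume that $\Omega_B$ is a multiple of $[\omega_B]$. Then equality holds
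in~\eqref{ineq}.
\end{claim}

\begin{proof}
The numbers $s$, $s_F$ and $v$ do not change when $f$ is replaced by $f_1$, so
we compute them on $X_1$.

A product of more than $d$ classes from $H^2(B_1;\R)$ vanishes. So does a
product of more than $k$ classes from $A_\R^2$. Therefore
\[
\int_{X_1}\Omega^n=\binom nd\,(f_{1*}\Omega_A^k)\int_{B_1}\Omega_B^d .
\]
Expanding~\eqref{scalar} and~\eqref{numbers} in the same way, and
using~\eqref{ricci}, we find
\[
v=\frac{\int_{B_1}\omega_B^d}{\int_{B_1}\Omega_B^d},\qquad
s_F=k\,\frac{f_{1*}(\gamma\,\Omega_A^{k-1})}{f_{1*}\Omega_A^k},\qquad
s=s_F-\lambda d\,
\frac{\int_{B_1}[\omega_B]\,\Omega_B^{d-1}}{\int_{B_1}\Omega_B^d}.
\]

In case~(a) we have $\lambda=0$, so both sides of~\eqref{ineq} vanish. In the
other cases $\Omega_B=t[\omega_B]$ for some real number $t$. In case~(c) this is
the hypothesis, and in case~(b) it holds because $H^2(B;\R)$ is one-dimensional.
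By Claim~\ref{component}, $t>0$. Then $v=t^{-d}$, and
$s_F-s=\lambda d/t=\lambda d\,v^{1/d}$.
\end{proof}

This proves part~(ii). Indeed, by Claim~\ref{component}, the hypothesis of~(ii)
in case~(c) is the hypothesis of Claim~\ref{equality}. Hence
Theorem~\ref{inequality} shows that $f$ is a flat K\"ahler bundle with cscK
fibre. The metric on the base is a multiple of $\omega_B$ in cases~(b) and~(c).
In case~(a) it is a Ricci-flat metric on a torus, so it is flat.

\begin{claim}\label{nef}
If $K_X$ is nef, then $X$ has a cscK metric whose class satisfies the hypothesis
of Claim~\ref{equality}.
\end{claim}

\begin{proof}
In cases~(a) and~(b) the hypothesis is empty, and Theorem~\ref{existence}
applies directly.

In case~(c), take any K\"ahler class $\Omega$ on $X$. By Claim~\ref{component},
the class $N[\omega_B]-\Omega_B$ is K\"ahler on $B$ for large $N$. Hence
\[
\kappa=\Omega+f^*\bigl(N[\omega_B]-\Omega_B\bigr)
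\]
is a K\"ahler class on $X$, with base component $N[\omega_B]$.
By~\eqref{ricci}, the base component of $c_1(K_X)+\varepsilon\kappa$ is also a
multiple of $[\omega_B]$. For small $\varepsilon>0$ this class contains a cscK
metric, by Theorem~\ref{existence}.
\end{proof}

Now suppose that $K_X$ is nef. By Claim~\ref{nef} and part~(ii), the map $f$ is
a flat K\"ahler bundle. Its fibre $F$ is the homotopy fibre of $\pi\circ h$, so
it is homotopy equivalent to $Z$. In particular, $b_1(F)=0$.

The bundle $K_F=K_X|_F$ is nef. By Lemma~\ref{finite}, the monodromy group of
$f$ is finite. Over the cover $B'\to B$ defined by the kernel of the monodromy,
$X$ pulls back to $B'\times F$. This proves part~(i) and completes the proof of
Theorem~\ref{main}. \qed

\begin{proof}[Proof of Corollary~\ref{projective}]
We may assume that $k\geq1$. First we check that Theorem~\ref{main} applies.
Principal $PU(k+1)$-bundles over a closed orientable surface are classified by
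$\Z/(k+1)$. Over a torus, each class is realized by a pair of unitary matrices
that commute up to a root of unity. Pulling back by a map of degree one, we see
that every such bundle over a surface of positive genus has a flat structure.

By Theorem~\ref{main}(ii), $X$ is a flat K\"ahler bundle over a locally
symmetric base $B$. Its fibre $F$ is homotopy equivalent to $\C\PP^k$. The
equivalence preserves Pontryagin classes, since on both sides they are
restrictions of $p(X)$.

A simply connected compact K\"ahler manifold with the integral cohomology ring
and the Pontryagin classes of $\C\PP^k$ is biholomorphic to $\C\PP^k$
(\cite{HK,Yau}; see~\cite{Li} for this formulation). A cscK metric on $\C\PP^k$
is a multiple of a Fubini--Study metric. Hence the metric of $X$ is locally
symmetric, and its monodromy is a representation
$r\from\pi_1(B)\to PU(k+1)$.

Suppose that $X$ is homeomorphic to $B\times\C\PP^k$. Then there is a class
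$x\in H^2(X;\Z)$ that restricts to the hyperplane class of $F$ and satisfies
$x^{k+1}=0$. The first property implies that $X=\PP(V)$ for a smooth complex
vector bundle $V$ with $c_1(\cO(1))=x$. The second property and the relation
defining the Chern classes of $V$ then give $c_1(V)=0$.

So the structure group lifts to $SU(k+1)$. The flat connection lifts to this
finite cover, and hence so does $r$. Every $SU(k+1)$-bundle over a surface is
trivial. If $B$ is a torus, the lifted representation is diagonalizable, so it
can be deformed to the trivial one. In both cases $X$ is diffeomorphic to
$B\times\C\PP^k$.
\end{proof}

\begin{remark}
The proof of Theorem~\ref{main} uses less than its statement assumes. It applies
to every bundle $E\to B$ with $b_1(Z)=0$ that becomes rationally trivial over a
finite cover of $B$. The homeomorphism may be replaced by a homotopy equivalence
that preserves rational Pontryagin classes. The vanishing of the other odd Betti
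numbers of $Z$ may be replaced by the condition $\chi(F,\cO_F)\neq0$ for a
smooth fibre of $f$.

The condition $b_1(Z)=0$ cannot be dropped, as a two-dimensional complex torus
without elliptic curves shows. We do not know whether the theorem remains true
when $b_1(Z)=0$ and $\chi(F,\cO_F)=0$. Nor do we know whether the restriction on
the K\"ahler class in case~(c) is necessary.
\end{remark}

\end{document}
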